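\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\der}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact tails for the maximal local time of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a real L\'evy process with jointly continuous local times $L^x_t$, and the maximum $L^*_t=\max_xL^x_t$. For a strictly stable process of index $\alpha\in(1,2]$ and any skewness, we prove that $\Pro(L^*_1>x)\sim Cx^{\alpha/(\alpha-1)-\alpha/2}\exp(-cx^\alpha)$, where $C$ is an explicit multiple of Pickands' constant $\mathcal H_{\alpha-1}$. For $\alpha<2$, only the logarithmic asymptotics of Lacey (1990) were known.
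More generally, we show that the tail of $L^*$ at an exponential time is equivalent to an explicit multiple of the tail of the maximum of a stationary Gaussian process. This holds for every symmetric process with continuous local times, and without symmetry under a logarithmic modulus condition. In the latter case we also obtain exact large deviations at deterministic times. No regular variation is assumed.
The proofs rely on a decomposition of the path into excursions from a point chosen at random near the maximum.
\end{abstract}
\maketitle

\section{Introduction}

We consider a real L\'evy process $X$ started at $0$, with $\E\,\e^{i\omega X_t}=\e^{-t\Psi(\omega)}$, whose occupation measure on $[0,t]$ has a density $L^x_t$ that is continuous in $(t,x)$. The \textit{maximal local time}
\[
L^*_t=\max_{x\in\R}L^x_t
\]
measures the time spent at the most visited point. The local time at a fixed point is the inverse of a subordinator, so its exact tail follows from the classical theory of \citet{BR60}. The maximum is harder, because the Markovian Ray--Knight description of $x\mapsto L^x_t$ is lost when $X$ jumps.

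Up to a linear change of time, the strictly stable processes of index $\alpha\in(1,2]$ are given by
\begin{equation}\label{eq:stable}
\Psi(\omega)=|\omega|^\alpha\e^{-i\vartheta\,\mathrm{sgn}\,\omega},\qquad|\vartheta|\le\pi(1-\alpha/2).
\end{equation}
For them our result reads as follows.

\begin{theorem}\label{theo:intro}
Let $X$ have exponent \eqref{eq:stable}, and set $\mathfrak a=(\alpha-1)\sin(\pi/\alpha)/\cos(\vartheta/\alpha)$. As $x\to\infty$,
\[
\Pro(L^*_1>x)\sim K\,(\mathfrak ax)^{\frac{\alpha}{\alpha-1}-\frac\alpha2}\exp\Big(-\frac{(\mathfrak ax)^\alpha}{\alpha-1}\Big),
\]
where, with $\mathcal H_\beta$ denoting Pickands' constant,
\[
K=\mathcal H_{\alpha-1}\sqrt{\frac{\alpha}{2\pi}}\;\frac{\alpha\mathfrak a}{\alpha-1}\left(\frac{\alpha^2\mathfrak a\cos\vartheta}{(\alpha-1)^2\,\Gamma(\alpha)\sin\frac{\pi(\alpha-1)}2}\right)^{\frac1{\alpha-1}}.
\]
\end{theorem}

We deduce this from a comparison that needs no scaling property (Theorem~\ref{theo:main}). Up to an explicit factor, the tail of $L^*$ is equivalent to that of the maximum of the stationary Gaussian process whose covariance is the symmetrized resolvent density of $X$. At an exponential time, this covers all symmetric L\'evy processes with continuous local times. At both exponential and deterministic times, it covers all L\'evy processes, symmetric or not, with $\operatorname{Re}\Psi(\omega)\ge|\omega|(\log|\omega|)^{21}$ for large $|\omega|$.

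The study of large values of $L^*$ goes back to the laws of the iterated logarithm of \citet{Kes65} for Brownian motion and of \citet{DV77} for symmetric stable processes. In the Brownian case the law of $L^*$ can be computed and its exact tail is known, see \citet{Bor89} and \citet{Csa89}. For strictly stable processes, \citet{Lac90} found the limit of $x^{-\alpha}\log\Pro(L^*_1>x)$. Later work treated more general L\'evy processes \citep{Bla00}, $L^p$ norms \citep{CLR05} and additive processes \citep{Che07}, again on the logarithmic scale. Sharp asymptotics were recently obtained by \citet{LZ26} for simple random walk in dimension $d\ge3$, where space is discrete. We know of no earlier asymptotic equivalent for the tail of $L^*$ when $X$ has jumps. Isomorphism theorems relate local times to Gaussian processes in the symmetric case \citep{MR06}, but they involve an additional Gaussian square whose tail has the same exponential rate as that of $L^*$. Without symmetry they lead to permanental processes instead \citep{EK09}.

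Our approach is to move the origin to a point sampled with density proportional to an exponential of the local time. This change of measure is due to \citet{SY00}, and \citet{DY14} applied it to Pickands' constants. Seen from the new origin, the path consists of a Poisson family of excursions and two end pieces, which time reversal exchanges. Only a small neighbourhood of the origin matters, and there we compare the sum of the excursion local times with a Gaussian field, with a \textit{relative} error tending to zero. For symmetric processes we use the Ray--Knight theorem of \citet{EKMRS00}. Otherwise we use a multiplicative form of Lindeberg's method with a smoothed maximum, a smoothing familiar from \citet{Cha05} and \citet{CCK13}.

Section~\ref{sec:preliminaries} sets up the excursion decomposition and the Gaussian process. The general theorem is stated and proved in Section~\ref{sec:results}, and Section~\ref{sec:explicit} derives Theorem~\ref{theo:intro} from it. The proofs of four lemmas are deferred to the Appendix.

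\section{Preliminaries}\label{sec:preliminaries}

\subsubsection*{Basic notation}
We write $|A|$ for Lebesgue measure, $T_x$ for the hitting time of $x$, and $\|\cdot\|_p$ for the norm of $L^p(\Pro)$. Positive constants $c,C$ may change from line to line. They may depend on $X$ and on parameters declared to be fixed.

\subsection{Local times}
We refer to Chapters II, IV and V of \citet{Ber96} for the following facts. We assume throughout that $0$ is regular for itself, that $\int\operatorname{Re}\frac1{1+\Psi}<\infty$, and that the local times are jointly continuous. The resolvent density $u^q(x)=\E\int_0^\infty\e^{-qt}\der L^x_t$ is then continuous. The inverse of $L^0$ is a driftless subordinator with infinite L\'evy measure and Laplace exponent $\Phi(q)=1/u^q(0)$.

Fix $q>0$, let $\zeta$ be an independent exponential time of rate $q$, and put
\[
\lambda=\Phi(q),\qquad\ell(x)=\lambda L^x_\zeta,\qquad h(x)=\Pro(T_x<\zeta)=\lambda u^q(x),\qquad\kappa=\int h=\frac\lambda q.
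\]
Thus $\Pro(\ell(x)>v)=h(x)\e^{-v}$. The function
\begin{equation}\label{eq:rho}
\rho(x)=\frac{h(x)+h(-x)}2=\frac{\lambda}{2\pi}\int_\R\cos(\omega x)\operatorname{Re}\frac1{q+\Psi(\omega)}\der\omega
\end{equation}
is a nonnegative covariance. It is less than $1$ for $x\ne0$ and vanishes at infinity. Define
\[
d(x)^2=2-2\rho(x),\qquad\sigma(x)^2=1-h(x)h(-x),\qquad B(s)=\{x:d(x)\le s\}.
\]
Then $d(x-y)$ is a distance and $d^2/2\le\sigma^2\le d^2$. For $0<s\le1$, the set $B(s)$ is a compact symmetric neighbourhood of $0$, and it shrinks to $\{0\}$ as $s\downarrow0$. By \citet{BH85} and \citet{Bar88}, joint continuity of the local times is equivalent to
\[
J(s):=\int_0^s\sqrt{\log(1+1/|B(w)|)}\der w<\infty .
\]
Since the integrand is nonincreasing, $|B(s)|\ge\exp(-J(s)^2/s^2)$.

\subsection{Pathwise decomposition}
Let $n$ be the It\^o measure of the excursions from $0$ for the clock $\lambda L^0$. Denote by $R$ the duration of an excursion and by $\ell_e$ its local time field multiplied by $\lambda$. The excursions completed before $\zeta$ have intensity $n_q=\e^{-qR}n$, and $n(1-\e^{-qR})=1$.

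Consider a Poisson point process with characteristic measure $n_q$, run up to time $v$. Let $\tau_v$ be the sum of the durations and $\Lambda_v$ the sum of the fields $\ell_e$, with $\Lambda_v(0)=v$. Then $(\tau_v,\Lambda_v)_{v\ge0}$ has stationary independent increments. Each $\Lambda_v$ is continuous, since it has the law of $\lambda L$ at an inverse local time conditioned to precede $\zeta$. Moreover,
\begin{equation}\label{eq:tau}
\E\tau_v=v\,\Phi'(q)/\lambda,\qquad\operatorname{Var}\tau_v=\nu v,\qquad\nu:=|\Phi''(q)|/\lambda .
\end{equation}

The next lemma describes the path seen from a typical visited point. Its last assertion reads the duality of L\'evy processes on the local times of pieces of the path, as \citet{DL15} do for the contour of a forest.

\begin{lemma}\label{lemma:reroot}
There are a finite time $\zeta^\circ$ and a continuous field $\ell^\circ\ge0$ with $\ell^\circ(0)=0$, jointly independent of $(\tau,\Lambda)$, such that for all measurable $F\ge0$,
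\[
\int_\R\E\big[F(\zeta,\ell(x+\cdot));\,\ell(x)>0\big]\der x=\kappa\int_0^\infty\e^{-v}\,\E F(\tau_v+\zeta^\circ,\Lambda_v+\ell^\circ)\der v .
\]
Here $\ell^\circ=\ell'+\ell''$ with independent summands, and $\ell''$ is the field of the excursion interrupted by $\zeta$. One has $\Pro(\ell''(y)>a)\le\e^{-a/\sigma(y)^2}$, and $\ell'$ has the law of $\ell''(-\,\cdot)$.
\end{lemma}

Let $g(y,z)=h(z-y)-h(-y)h(z)$, which is the mean of $\lambda L^z_{T_0\wedge\zeta}$ for $X$ started at $y$. By the compensation formula, the local time at $y\neq0$ collected by an excursion before it is killed has $n$-integral $h(y)$. The Markov property under $n$ then gives Kac's formula
\begin{equation}\label{eq:kac}
n_q\Big(\prod_{i=1}^k\ell_e(y_i)\Big)=\sum_{\pi}h(y_{\pi_1})\,g(y_{\pi_1},y_{\pi_2})\cdots g(y_{\pi_{k-1}},y_{\pi_k})\,h(-y_{\pi_k})
\end{equation}
for nonzero $y_i$, where $\pi$ runs over the permutations of $\{1,\dots,k\}$. Multiplied by $v$, the right-hand sides are the joint cumulants of $\Lambda_v$. Since $g(y,y)=\sigma(y)^2$, the variable $\Lambda_v(y)$ is compound Poisson with exponential jumps, and with $\sigma=\sigma(y)$,
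\begin{equation}\label{eq:mgf}
\E\,\e^{s(\Lambda_v(y)-v)}=\exp\Big(\frac{v\sigma^2s(s-1)}{1-s\sigma^2}\Big),\qquad s\sigma^2<1.
\end{equation}

\subsection{The Gaussian process}
Let $G$ be the centred stationary Gaussian process with covariance $\rho$. It is continuous by Dudley's theorem. The field $\eta=G-\rho\,G(0)$ is independent of $G(0)$, and $\operatorname{Var}\eta(y)\le d(y)^2$. We put
\[
\chi=\tfrac12(G_+)^2,\qquad W_v=v\rho^2+\sqrt{2v}\,\rho\,\eta,\qquad\Pi(N)=\sqrt{4\pi N}\;\Pro\Big(\max_{[0,1]}\chi>N\Big).
\]
The mean and covariance of $W_v$ are linear in $v$, so the laws of these fields form a convolution semigroup. Considering $\chi(0)$ alone gives $\Pi(N)\ge(1+o(1))\e^{-N}$.

If $X$ is symmetric, then $\rho=h$ and $\eta$ has covariance $g$. The theorem of \citet{EKMRS00} states that, with $\eta$ independent of $\Lambda$,
\begin{equation}\label{eq:RK}
\Lambda_v+\tfrac12\eta^2\ \overset d=\ \tfrac12\big(\eta+\sqrt{2v}\,\rho\big)^2=W_v+\tfrac12\eta^2 .
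\end{equation}
In this form it also follows from \eqref{eq:kac} by comparing cumulants.

\begin{lemma}\label{lemma:Pi}
For fixed $a\in\R$, we have $\Pi(N+a)\sim\e^{-a}\Pi(N)$ as $N\to\infty$.
\end{lemma}

We will treat $\ell$ and $\chi$ together, writing $\xi$ for either field. If $\xi=\ell$, let $I_0=I_1=I_2=\R$. If $\xi=\chi$, let $I_j=[-j,1+j]$. In both cases
\begin{equation}\label{eq:one}
\int_{I_2}\Pro(\xi(x)>v)\der x\le C\e^{-v}.
\end{equation}

\begin{lemma}\label{lemma:two}
For both fields and all $v\ge1$, the following hold.
\begin{enumerate}
\item[(i)] If $x\neq y$ and $0<a<v\le w$, then
\[
\Pro\big(\xi(y)\le v-a\mid\xi(x)=w\big)\le\exp\Big(\frac a2-\frac{a^2}{4v\,d(x-y)^2}\Big).
\]
\item[(ii)] For $s>0$,
\[
\iint_{I_2^2}\1_{\{d(x-y)>s\}}\Pro\big(\xi(x)>v,\ \xi(y)>v\big)\der x\der y\le Cv\,\e^{-v-vs^2/8}.
\]
\end{enumerate}
\end{lemma}

\section{Results}\label{sec:results}

We will use the condition
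\begin{equation}\tag{L}\label{eq:L}
1-\rho(x)=O\big((\log1/|x|)^{-20}\big),\qquad x\to0.
\end{equation}
By \eqref{eq:rho} it does not depend on $q$. It holds, together with our standing assumptions, whenever $\operatorname{Re}\Psi(\omega)\ge|\omega|(\log|\omega|)^{21}$ for large $|\omega|$; to see this, split the integral for $1-\rho(x)$ at $|\omega|=|x|^{-1/2}$.

\begin{theorem}\label{theo:main}
Fix $q>0$ and let $u\to\infty$.
\begin{enumerate}
\item[(i)] If $X$ is symmetric or satisfies \eqref{eq:L}, then
\[
\Pro(L^*_\zeta>u)\sim\frac\lambda q\sqrt{4\pi\lambda u}\;\Pro\Big(\max_{[0,1]}G>\sqrt{2\lambda u}\Big).
\]
\item[(ii)] If $X$ satisfies \eqref{eq:L} and $t=u\,\Phi'(q)$, then
\[
\Pro(L^*_t>u)\sim\frac{\e^{qt}}{q^2}\sqrt{\frac{2\lambda^3}{|\Phi''(q)|}}\;\Pro\Big(\max_{[0,1]}G>\sqrt{2\lambda u}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For recurrent $X$, the derivative $\Phi'$ maps $(0,\infty)$ onto itself. Part (ii) then gives an equivalent of $\Pro(L^*_t>at)$ as $t\to\infty$, for every $a>0$.
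\end{remark}

\begin{remark}
The exponent $20$ has not been optimized; continuity of the local times already follows from any exponent greater than $1$. We do not prove (i) for non-symmetric processes that fail \eqref{eq:L}. For those, Claim~\ref{claim:good} and \eqref{eq:crude} below still give $\log\Pro(L^*_\zeta>u)=-\lambda u+o(\sqrt u)$.
\end{remark}

From now on $N=\lambda u$ is large. Take $V=N^{1/16}$ if \eqref{eq:L} holds, and $V=N^{1/2}$ otherwise. Put
\[
r=\sqrt{V/N},\qquad B=B(r).
\]
Then $\sqrt NJ(r)=o(V)$. This is clear for $V=N^{1/2}$. Under \eqref{eq:L} we have $\log(1/|B(s)|)\le Cs^{-1/10}$ and $J(s)\le Cs^{19/20}$ for small $s$, so that $\sqrt NJ(r)\le CN^{7/128}$. Define
\[
\eps=\max\Big\{\big(\sqrt NJ(r)/V\big)^{1/2},\ 1/\log N\Big\},\qquad D=\eps V .
\]
Then $\eps\to0$, $\log N=o(D)$, and
\begin{equation}\label{eq:scale1}
\sqrt N\big(\eps r\sqrt D+J(\eps r)\big)=o(D),\qquad|B(\eps r)|\ge\e^{-\eps D}.
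\end{equation}
Finally, choose $s_0\in(0,r]$ and $\theta$, depending on $N$, such that
\begin{equation}\label{eq:scale2}
\sqrt N\big(s_0\sqrt D+J(s_0)\big)=o(1),\qquad D+\log(1/|B(s_0)|)=o(\theta).
\end{equation}
This is always possible. Under \eqref{eq:L} we take $s_0=N^{-11/20}$ and $\theta=N^{1/16}$. We call a quantity \textit{negligible} if it is $O(\e^{-N-D/2})$; it is then $o(\Pi(N)/N)$.

The first step shows that the high points of $\xi$ form a single cluster, which is not too thin. Let $f$ be the field $\xi$ truncated below at $N-2D$ and above at $N+2D$, and let $H=\{x\in I_1:\xi(x)>N-D\}$.

\begin{claim}\label{claim:good}
There is an event $\Omega_N$ with $\Pro(\Omega_N^c)\le C\e^{-N-4D}$ on which
\begin{enumerate}
\item[(a)] $|f(x)-f(y)|\le C\sqrt N\,(s\sqrt D+J(s))$ whenever $x\in I_1$ and $d(x-y)\le s\le r$;
\item[(b)] $H\subset x+B$ for every $x\in H$.
\end{enumerate}
\end{claim}

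\begin{proof}
We use the method of \citet{GRR70}. Put
\begin{align*}
U&=\iint_{I_2^2}\1_{\{d(x-y)\le1\}}\Big(\exp\frac{(f(x)-f(y))^2}{16N\,d(x-y)^2}-1\Big)\der x\der y,\\
U'&=\iint_{I_2^2}\1_{\{d(x-y)>r/2,\ \xi(x)>N-2D,\ \xi(y)>N-2D\}}\der x\der y .
\end{align*}
The variable $\Delta=(f(x)-f(y))_+$ is at most $4D$, and it vanishes unless $\xi(x)>N-2D$. On that event, Lemma~\ref{lemma:two}(i) with $v=f(x)\le2N$ gives
\[
\Pro(\Delta>a\mid\xi(x))\le\exp\Big(2D-\frac{a^2}{8N\,d(x-y)^2}\Big),\qquad a>0.
\]
Hence the conditional mean of $\exp(\Delta^2/(16Nd(x-y)^2))-1$ is at most $\e^{2D}$, and \eqref{eq:one} yields $\E U\le C\e^{-N+4D}$. By Lemma~\ref{lemma:two}(ii), $\E U'\le CN\e^{-N+2D-V/64}$. Since $D=o(V)$, Markov's inequality gives the required bound for
\[
\Omega_N=\{U\le\e^{8D},\ U'<\e^{-2\eps D}\}.
\]

Let $A,A'\subset I_2$ have positive measure and satisfy $d(x'-y')\le w\le1$ on $A\times A'$. By Jensen's inequality, the averages of $f$ over $A$ and $A'$ differ by at most
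\[
4w\sqrt{N\log\big(1+U/(|A||A'|)\big)}.
\]
Apply this to consecutive sets $x+B(2^{-k}s)$, $k\ge0$, then to the same sets around $y$, and then to the pair $x+B(s)$, $y+B(s)$. The averages converge to $f(x)$ and $f(y)$ by continuity. Summing the bounds proves (a).

Suppose that $x,y\in H$ and $d(x-y)>r$. By (a) and \eqref{eq:scale1}, $\xi>N-2D$ on $x+B(\eps r)$ and on $y+B(\eps r)$. These sets are at distance more than $r/2$, so $U'\ge\e^{-2\eps D}$. This is excluded on $\Omega_N$, which proves (b).
\end{proof}

Let $|v-N|\le D$. On $\Omega_N$, if $\xi(x)\ge v$ for some $x\in I_1$, then $\xi>v-D/8$ on $x+B(\eps r)$. So \eqref{eq:one}, \eqref{eq:scale1} and Markov's inequality give
\begin{equation}\label{eq:crude}
\Pro\Big(\Omega_N,\ \max_{I_1}\xi\ge v\Big)\le C\e^{-v+D/4}.
\end{equation}

We now replace the event that $M:=\max_{I_0}\xi$ is large by an integral over the choice of a new origin. For $a\in\R$ and $z\in C(B)$, define
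\[
A_a(z)=\int_B\e^{\theta(z(y)-N-a)}\der y,\qquad F_a(z)=\frac{A_a(z)}{1+A_a(z)}\cdot\frac1{\int_B\e^{z(y)}\der y+\e^{N-D/2}} .
\]
Directly from the definition,
\begin{equation}\label{eq:F}
F_a\le\e^{-N+D/2},\qquad F_a(z')\le\e^\delta F_{a-\delta}(z)\quad\text{if }\max_B|z-z'|\le\delta .
\end{equation}
Fix $\delta\in(0,1/2)$. Let $K^\pm=\R$ if $\xi=\ell$, and $K^\pm=[\mp\delta,1\pm\delta]$ if $\xi=\chi$. Put
\[
Y^\pm_a=\int_{K^\pm}\1_{\{|\xi(x)-N|<D\}}\,\e^{\xi(x)}F_a(\xi(x+\cdot))\der x .
\]

\begin{claim}\label{claim:Y}
For fixed $a$ and $\delta$, there are variables $R_N\ge0$ with negligible mean such that
\[
Y^-_a\le\1_{\{M>N+a-\delta\}}+R_N,\qquad Y^+_a\ge(1-o(1))\1_{\{M>N+a+\delta\}}-R_N,
\]
where the term $o(1)$ is deterministic.
\end{claim}

\begin{proof}
Take $N$ so large that $B\subset[-\delta,\delta]$, and let $S=\int_H\e^\xi$. We work first on $\Omega_N$.

For $x\in H$, Claim~\ref{claim:good}(b) gives $\int_B\e^{\xi(x+\cdot)}\ge S$. Thus $Y^-_a\le1$. If $M\le N+a-\delta$, then $A_a(\xi(x+\cdot))\le\e^{-\theta\delta}$ for $x\in K^-$, and so $Y^-_a\le\e^{-\theta\delta}\1_{\{H\ne\emptyset\}}$.

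Suppose next that $M=\xi(x^*)>N+a+\delta$ with $x^*\in I_0$, and that $\max_{I_1}\xi<N+D$. By Claim~\ref{claim:good}(a), \eqref{eq:scale1} and \eqref{eq:scale2},
\[
\xi>N+a+\delta/2\ \text{ on }x^*+B(s_0),\qquad\xi>N-D/8\ \text{ on }x^*+B(\eps r).
\]
Both sets lie in $H$, and $H\subset K^+$. In particular $S\ge\e^{N-D/4}$. For every $x\in H$ we obtain
\begin{gather*}
A_a(\xi(x+\cdot))\ge|B(s_0)|\,\e^{\theta\delta/2}\to\infty,\\
\int_B\e^{\xi(x+\cdot)}+\e^{N-D/2}\le S+2\e^{N-D/2}\le(1+2\e^{-D/4})S .
\end{gather*}
Therefore $Y^+_a\ge1-o(1)$.

Both inequalities now hold with
\[
R_N=\1_{\Omega_N}\Big(\e^{-\theta\delta}\1_{\{H\ne\emptyset\}}+\1_{\{\max_{I_1}\xi\ge N+D\}}\Big)+\1_{\Omega_N^c}(1+Y^-_a).
\]
The first term has negligible mean by \eqref{eq:crude}, since $D=o(\theta)$. For the second, $Y^-_a\le\e^{3D/2}|H|$ by \eqref{eq:F}. We have $|H|\le3$ if $\xi=\chi$, and $|H|\le\lambda\zeta/(N-D)$ if $\xi=\ell$. So its mean is at most $C\e^{3D/2}\big(\Pro(\Omega_N^c)+\E[\zeta;\zeta>2N/q]\big)$, which is negligible.
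\end{proof}

The field $\eta$ is small on $B$. Indeed $\E\max_B|\eta|\to0$ by dominated convergence, and $\operatorname{Var}\eta\le r^2\le1/V$ on $B$. By the Gaussian concentration inequality for suprema, for each fixed $\delta>0$,
\begin{equation}\label{eq:eta}
\Pro\Big(\max_B\tfrac12\eta^2>\delta\Big)\le C\e^{-cV}.
\end{equation}
By \eqref{eq:F}, an event of such probability makes a negligible contribution to any integral of the form $\int_{N-D}^{N+D}\E F_a(\cdot)\der v$.

\begin{claim}\label{claim:gauss}
For fixed $a\in\R$, we have $\displaystyle\int_{N-D}^{N+D}\E F_a(W_v)\der v\sim\e^{-a}\Pi(N)$.
\end{claim}

\begin{proof}
The variable $\chi(0)$ has density $\e^{-v}/\sqrt{4\pi v}$ on $(0,\infty)$. Given $\chi(0)=v$, the field $\chi$ has the law of $\chi_v=\frac12(\eta+\sqrt{2v}\rho)_+^2$. By stationarity, for $\xi=\chi$,
\[
\E Y^\pm_a\sim\frac{1\pm2\delta}{\sqrt{4\pi N}}\int_{N-D}^{N+D}\E F_a(\chi_v)\der v .
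\]
Outside the event in \eqref{eq:eta}, $\chi_v=W_v+\frac12\eta^2$ is within $\delta$ of $W_v$ on $B$. By \eqref{eq:F} and Claim~\ref{claim:Y}, the integral in the statement therefore lies, up to factors $1+o(1)$ and negligible terms, between
\[
\frac{\e^{-\delta}}{1+2\delta}\,\Pi(N+a+2\delta)\qquad\text{and}\qquad\frac{\e^\delta}{1-2\delta}\,\Pi(N+a-2\delta).
\]
Apply Lemma~\ref{lemma:Pi} and let $\delta\downarrow0$.
\end{proof}

It remains to compare $\Lambda_v+\ell^\circ$ with $W_v$ on $B$. We begin with the symmetric case.

\begin{claim}\label{claim:sym}
If $X$ is symmetric, then for fixed $a\in\R$,
\begin{equation}\label{eq:goal}
\int_{N-D}^{N+D}\E F_a(\Lambda_v+\ell^\circ)\der v\sim\e^{-a}\Pi(N).
\end{equation}
\end{claim}

\begin{proof}
Fix $\delta>0$. By \eqref{eq:RK} with $v=\delta/4$, and by \eqref{eq:eta},
\[
\Pro\Big(\max_B\Lambda_{\delta/4}>\delta\Big)\le\Pro\Big(\max_B|\eta|>\sqrt{\delta/2}\Big)\le C\e^{-cV}.
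\]
The field $\Lambda_{\delta/4}$ dominates that of each of its excursions, so $n_q(\max_B\ell_e>\delta)\le C\e^{-cV}$.

Let $\varsigma$ be the first time at which the running local time field of an excursion exceeds $2\delta$ somewhere on $B$. By right-continuity, the excursion is in the compact set $B$ at time $\varsigma$. From there it returns to $0$ before being killed with probability at least $1-r^2\ge1/2$. Hence
\[
\Pro\Big(\max_B\ell''>2\delta\Big)\le n(\e^{-q\varsigma};\varsigma<R)\le2\,n_q\Big(\max_B\ell_e>\delta\Big)\le C\e^{-cV}.
\]
The same bound holds for $\ell'$, by Lemma~\ref{lemma:reroot}.

Thus, outside events of probability $C\e^{-cV}$, the field $\Lambda_v+\ell^\circ$ is within $4\delta$ of $\Lambda_v+\frac12\eta^2$ on $B$, and $W_v+\frac12\eta^2$ is within $\delta$ of $W_v$. By \eqref{eq:RK} and \eqref{eq:F}, $\E F_a(\Lambda_v+\ell^\circ)$ lies between $\e^{-5\delta}\E F_{a+5\delta}(W_v)$ and $\e^{5\delta}\E F_{a-5\delta}(W_v)$, up to errors with negligible integral. Apply Claim~\ref{claim:gauss} and let $\delta\downarrow0$.
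\end{proof}

Without symmetry, \eqref{eq:RK} is not available. We use instead the fact that the derivatives of $F_a$ are controlled by $F_a$ itself, with bounds involving only one-point moments of the perturbation.

\begin{lemma}\label{lemma:smooth}
Let $k$ be a random element of $C(B)$ with $\sup_{y\in B}\E\,\e^{|k(y)|/b}\le10$, where $0<b\le1/(2000\,\theta)$. Let $z\in C(B)$ and $\varphi(s)=F_a(z+sk)/F_a(z)$. Then, with an absolute constant $C$,
\[
\Big\|\sup_{0\le s\le1}|\varphi^{(j)}(s)|\Big\|_{100}\le C(\theta b)^j,\qquad j=1,2,3.
\]
Moreover, $\varphi'(0)$ and $\varphi''(0)$ are the integrals of $k$ and of $k\otimes k$ against signed measures on $B$ and $B^2$. These measures do not depend on $k$, and their total variations are at most $C\theta$ and $C\theta^2$.
\end{lemma}

Let $\mathcal C$ be the set of nonzero, nonnegative, continuous and integrable functions on $\R$ whose Fourier transform has compact support. Let $t=u\,\Phi'(q)$, so that $t=\E\tau_N$ by \eqref{eq:tau}.

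\begin{claim}\label{claim:lind}
Assume \eqref{eq:L}, and fix $a\in\R$ and $\psi\in\mathcal C$. Uniformly in $|v-N|\le D$,
\begin{align}
\E F_a(\Lambda_v+\ell^\circ)&\sim\E F_a(W_v),\label{eq:lind1}\\
\E\big[F_a(\Lambda_v+\ell^\circ)\,\psi(\tau_v+\zeta^\circ-t)\big]&\sim\E F_a(W_v)\,\frac{\int\psi}{\sqrt{2\pi\nu N}}.\label{eq:lind2}
\end{align}
\end{claim}

\begin{proof}
Write $F=F_a$, and recall that $\theta=N^{1/16}$ and $r^2=N^{-15/16}$. Let $r^2\le w\le N^{3/4}$ and $b=2r\sqrt w$. Taking $s=\pm1/b$ in \eqref{eq:mgf} gives
\begin{equation}\label{eq:expmom}
\E\,\e^{|\Lambda_w(y)-w|/b}\le2\e,\qquad y\in B.
\end{equation}
The same bound holds for $W_w(y)-w$, which is Gaussian with mean in $[-wr^2,0]$ and variance at most $2wr^2$.

\smallskip\noindent\textit{One block.}
Set $w=N^{3/4}$ and divide $[0,v-w]$ into $m\le N/r^2$ intervals of a common length $w_0\in[r^2,2r^2]$. Let $k=\Lambda_{w_0}-w_0$, $\tilde k=W_{w_0}-w_0$ and $\tau=\tau_{w_0}$.

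On $B$ we have $0\le1-h\le r^2$, hence $h(y)h(-y)=\rho(y)^2+O(r^4)$. By \eqref{eq:kac}, the means of $k$ and $\tilde k$ differ by $O(r^6)$. By \eqref{eq:kac} and the definition of $W$, the covariances of both fields at $y,y'\in B$ equal
\[
w_0\big(d(y)^2+d(y')^2-d(y-y')^2\big)+O(r^6).
\]
Taylor's formula and Lemma~\ref{lemma:smooth}, with $b\le3r^2$, give for all $z\in C(B)$
\begin{gather}
\|F(z+k)-F(z)\|_{100}+\|F(z+\tilde k)-F(z)\|_{100}\le C\theta r^2F(z),\label{eq:b1}\\
|\E F(z+k)-\E F(z+\tilde k)|\le C\theta^3r^6F(z).\label{eq:b2}
\end{gather}
Also $\|\tau\|_{100/99}\le(\E\tau+\E\tau^2)^{0.99}\le Cr^2N^{0.01}$. We bound the covariance of $F(z+k)-F(z)$ and $\e^{i\omega\tau}-1$ by H\"older's inequality and \eqref{eq:b1}. Together with \eqref{eq:b2}, this yields
\begin{equation}\label{eq:b3}
\big|\E[F(z+k)\e^{i\omega\tau}]-\E F(z+\tilde k)\,\E\e^{i\omega\tau}\big|\le C\big(\theta^3r^6+|\omega|\theta r^4N^{0.01}\big)F(z).
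\end{equation}

\smallskip\noindent\textit{Replacing the blocks.}
Let $(k_i,\tau^{(i)})$, $1\le i\le m$, be the copies of $(k,\tau)$ given by the successive intervals. Let $\tilde k_i$ be copies of $\tilde k$, independent of each other and of everything else. Put
\[
Z_j=v+\sum_{i\le j}k_i+\sum_{i>j}\tilde k_i,\qquad Z_j^-=Z_j-k_j=Z_{j-1}-\tilde k_j .
\]
Thus $Z_m=\Lambda_{v-w}+w$, and $Z_0$ has the law of $W_{v-w}+w$. By \eqref{eq:b1}, $\E F(Z_j^-)\le2\E F(Z_{j-1})$. Then \eqref{eq:b2} gives $\E F(Z_j)=(1+O(\theta^3r^6))\E F(Z_{j-1})$. Since $m\theta^3r^6\le N^{-11/16}$, we get
\begin{equation}\label{eq:hybrid}
\E F(Z_j)\sim\E F(Z_0)\quad\text{uniformly in }j .
\end{equation}
Now telescope the quantities $\E\big[F(Z_j)\e^{i\omega(\tau^{(1)}+\dots+\tau^{(j)})}\big](\E\e^{i\omega\tau})^{m-j}$. At step $j$ we condition on the other blocks and apply \eqref{eq:b3} with $z=Z_j^-$. This gives
\begin{equation}\label{eq:char}
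\big|\E[F(Z_m)\e^{i\omega\tau_{v-w}}]-\E F(Z_0)\,\E\e^{i\omega\tau_{v-w}}\big|\le C\big(N^{-11/16}+|\omega|N^{0.135}\big)\E F(Z_0).
\end{equation}

\smallskip\noindent\textit{The remaining part of the path.}
We have $\Lambda_v+\ell^\circ=Z_m+k^\circ$, where $k^\circ=\Lambda_v-\Lambda_{v-w}-w+\ell^\circ$ is independent of $Z_m$. Take $b=2r\sqrt w\ge4r^2$, so that $\theta b=2N^{-1/32}$. By \eqref{eq:expmom} and Lemma~\ref{lemma:reroot}, $\E\e^{|k^\circ(y)|/b}\le2\e(4/3)^2<10$ on $B$. Lemma~\ref{lemma:smooth} shows that
\[
\Delta:=\Big|\frac{F(Z_m+k^\circ)}{F(Z_m)}-1\Big|\qquad\text{satisfies}\qquad\E[\Delta^{100}\mid Z_m]\le CN^{-100/32}.
\]
In the same way, $\E F(W_v)\sim\E F(Z_0)$. With \eqref{eq:hybrid}, this proves \eqref{eq:lind1}.

\smallskip\noindent\textit{The duration.}
Let $T=\tau_v+\zeta^\circ-t$. Since $\psi$ is bounded and $\Delta\le N^{-1/64}+N^{99/64}\Delta^{100}$, the left-hand side of \eqref{eq:lind2} equals
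\[
(1+o(1))\,\E[F(Z_m)\psi(T)]+O(N^{-101/64})\,\E F(Z_0).
\]
The subordinator $(\tau_v)$ has finite variance and infinite L\'evy measure. Hence $|\E\e^{i\omega\tau_s}|\le\e^{-cs\omega^2}$ for all $s>0$ and all $\omega$ in the support of $\hat\psi$. The increment $\tau_v-\tau_{v-w}$ and the time $\zeta^\circ$ are independent of each other and of $(Z_m,\tau_{v-w})$. So Fourier inversion and \eqref{eq:char} give
\begin{align*}
\big|\E[F(Z_m)\psi(T)]-\E F(Z_0)\,\E\psi(T)\big|&\le C\,\E F(Z_0)\int_\R\e^{-cw\omega^2}\big(N^{-11/16}+|\omega|N^{0.135}\big)\der\omega\\
&=O(N^{-0.615})\,\E F(Z_0).
\end{align*}
Finally, $v-N=o(\sqrt N)$, so $T/\sqrt N$ converges in law to a centred normal variable of variance $\nu$. By dominated convergence,
\[
\sqrt N\,\E\psi(T)=\frac1{2\pi}\int_\R\hat\psi\big(\omega/\sqrt N\big)\,\E\e^{i\omega T/\sqrt N}\der\omega\longrightarrow\frac{\int\psi}{\sqrt{2\pi\nu}} .
\]
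This holds along any choice of $v=v_N$ in the window, and \eqref{eq:lind2} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Take $\xi=\ell$, and write $Y_a=Y_a^+=Y_a^-$. Then $\{M>N\}=\{L^*_\zeta>u\}$, and by Lemma~\ref{lemma:reroot},
\[
\E Y_a=\kappa\int_{N-D}^{N+D}\E F_a(\Lambda_v+\ell^\circ)\der v .
\]
Relation \eqref{eq:goal} holds for symmetric $X$ by Claim~\ref{claim:sym}, and under \eqref{eq:L} by Claim~\ref{claim:gauss} and \eqref{eq:lind1}. Thus $\E Y_a\sim\kappa\e^{-a}\Pi(N)$. By Claim~\ref{claim:Y}, up to negligible terms,
\[
\E Y_\delta\le\Pro(M>N)\le(1+o(1))\,\E Y_{-\delta}.
\]
Letting $\delta\downarrow0$ gives $\Pro(M>N)\sim\kappa\Pi(N)$, which is (i).

For (ii), consider the measures
\[
\mu_N(\mathrm dx)=\frac{\sqrt{2\pi\nu N}}{\kappa\Pi(N)}\,\E[Y_a;\,\zeta-t\in\mathrm dx].
\]
By Lemma~\ref{lemma:reroot}, \eqref{eq:lind2} and Claim~\ref{claim:gauss}, $\int\psi\der\mu_N\to\e^{-a}\int\psi$ for every $\psi\in\mathcal C$. We conclude as in the proof of the local limit theorem in \citet[Chapter~10]{Bre68}. Choose a strictly positive $\psi_0\in\mathcal C$, for instance a sum of two Fej\'er kernels with incommensurable scales. The functions $\psi_0(x)(1+\cos\omega x)$ and $\psi_0(x)(1+\sin\omega x)$ belong to $\mathcal C$. By L\'evy's continuity theorem, $\psi_0\mu_N$ converges weakly to $\e^{-a}\psi_0(x)\der x$. Hence $\mu_N(I)\to\e^{-a}|I|$ for every bounded interval $I$.

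Multiply the inequalities of Claim~\ref{claim:Y} by $\1_{\{\zeta-t\in I\}}$ and argue as for (i). For $|I|>0$ this gives
\[
\int_Iq\,\e^{-q(t+x)}\,\Pro(L^*_{t+x}>u)\der x=\Pro(M>N,\ \zeta-t\in I)\sim\frac{\kappa\,\Pi(N)\,|I|}{\sqrt{2\pi\nu N}} .
\]
Since $L^*$ is nondecreasing in time, taking $I=[0,\delta]$ and $I=[-\delta,0]$ and letting $\delta\downarrow0$ yields
\[
\Pro(L^*_t>u)\sim\frac{\e^{qt}\kappa\,\Pi(N)}{q\sqrt{2\pi\nu N}} .
\]
Substituting the values of $\kappa$, $\nu$ and $\Pi$ proves (ii).
\end{proof}

\section{Explicit tails}\label{sec:explicit}

Theorem~\ref{theo:main} turns any exact result on Gaussian maxima into one on local times. For a fractional Brownian motion $B_\beta$ with variance $|x|^\beta$, Pickands' constant is
\[
\mathcal H_\beta=\lim_{T\to\infty}\frac1T\,\E\exp\max_{0\le x\le T}\big(\sqrt2B_\beta(x)-x^\beta\big)\in(0,\infty),
\]
and $\mathcal H_1=1$. Suppose that $1-\rho(x)\sim c_0|x|^\beta$ at $0$, with $c_0>0$, and recall that $\rho<1$ elsewhere. The theorem of \citet{Pic69}, see also \citet[Theorem~12.2.9]{LLR83}, states that
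\begin{equation}\label{eq:pickands}
\Pro\Big(\max_{[0,1]}G>\sqrt{2N}\Big)\sim\mathcal H_\beta\,(2c_0N)^{1/\beta}\frac{\e^{-N}}{\sqrt{4\pi N}} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:intro}]
Put $\gamma=1-1/\alpha$. Taking $x=0$ in \eqref{eq:rho},
\[
\frac1{\Phi(q)}=\frac1\pi\operatorname{Re}\int_0^\infty\frac{\mathrm d\omega}{q+\omega^\alpha\e^{-i\vartheta}}=\frac{\cos(\vartheta/\alpha)}{\alpha\sin(\pi/\alpha)}\,q^{-\gamma}.
\]
We choose $q=1$. Then $\lambda=\mathfrak a/\gamma$, $\Phi'(1)=\mathfrak a$ and $|\Phi''(1)|=\mathfrak a/\alpha$. Since $\operatorname{Re}\frac1{1+\Psi(\omega)}\sim|\omega|^{-\alpha}\cos\vartheta$ at infinity, \eqref{eq:rho} gives $1-\rho(x)\sim c_0|x|^{\alpha-1}$, with
\[
c_0=\frac{\lambda\cos\vartheta}{\pi}\int_0^\infty\frac{1-\cos\omega}{\omega^\alpha}\der\omega=\frac{\lambda\cos\vartheta}{2\,\Gamma(\alpha)\sin\frac{\pi(\alpha-1)}2}.
\]
In particular \eqref{eq:L} holds. With $t=\mathfrak au$ and $N=t/\gamma$, Theorem~\ref{theo:main}(ii) and \eqref{eq:pickands} give
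\[
\Pro(L^*_t>t/\mathfrak a)\sim\mathcal H_{\alpha-1}\,\lambda\sqrt{\frac{\alpha}{2\pi t}}\,\Big(\frac{2c_0t}\gamma\Big)^{\frac1{\alpha-1}}\e^{-t/(\alpha-1)} .
\]
By scaling, $L^*_t$ has the law of $t^\gamma L^*_1$. So the left-hand side equals $\Pro(L^*_1>x)$ for $t=(\mathfrak ax)^\alpha$.
\end{proof}

When $X$ has a Brownian component, the constant is fully explicit, whatever the jumps and the drift.

\begin{corollary}
Let $X$ be any real L\'evy process with Gaussian variance $\Sigma>0$. Fix $q>0$, and put $\lambda=\Phi(q)$ and $t=u\,\Phi'(q)$. As $u\to\infty$,
\[
\Pro(L^*_\zeta>u)\sim\frac{2\lambda^3}{q\Sigma}\,u\,\e^{-\lambda u},\qquad\Pro(L^*_t>u)\sim\frac{\lambda^3}{q^2\Sigma}\sqrt{\frac{2u}{\pi|\Phi''(q)|}}\;\e^{qt-\lambda u}.
\]
\end{corollary}

\begin{proof}
Here $\Psi(\omega)\sim\Sigma\omega^2/2$ at infinity. So the standing assumptions and \eqref{eq:L} hold, and $1-\rho(x)\sim\lambda|x|/\Sigma$. Apply Theorem~\ref{theo:main} and \eqref{eq:pickands} with $\beta=1$.
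\end{proof}

For standard Brownian motion $\Phi(q)=\sqrt{2q}$, and scaling gives back the known equivalent $\Pro(L^*_1>x)\sim4\sqrt{2/\pi}\,x\,\e^{-x^2/2}$.

\appendix
\section{Remaining proofs}

\begin{proof}[Proof of Lemma~\ref{lemma:reroot}]
Let $(\zeta',\ell')$ have the probability law
\[
\kappa^{-1}\int_\R\Pro\big(T_x<\zeta,\ (T_x,\lambda L^{x+\cdot}_{T_x})\in\cdot\,\big)\der x .
\]
On $\{T_x<\zeta\}$, the path after $T_x$, translated by $-x$, is an independent copy of $X$ killed at rate $q$. Mark each of its excursions from $0$ with probability $1-\e^{-qR}$. The first marked excursion occurs at an exponential local time of mean $1$. That local time, the point process of unmarked excursions, and the marked excursion stopped at its mark are independent. Let $(\zeta'',\ell'')$ be the duration and the field of this last piece. The formula follows with $\zeta^\circ=\zeta'+\zeta''$.

For $X$ started at $y\ne0$, the variable $\lambda L^y_{T_0\wedge\zeta}$ is exponential with mean $g(y,y)=\sigma(y)^2$. By the excursion decomposition at $y$, it is independent of the event $\{\zeta<T_0\}$. Applying this when the marked excursion first reaches $y$ gives the bound on $\ell''(y)$.

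Finally, the reversed path $(X_\zeta-X_{(\zeta-s)-})_{s\le\zeta}$ has the law of $(X_s)_{s\le\zeta}$ \citep[Lemma~II.2]{Ber96}. Its local time at level $y$ and time $s$ is $L^{X_\zeta-y}_\zeta-L^{X_\zeta-y}_{\zeta-s}$. The change of origin $x\mapsto X_\zeta-x$ preserves Lebesgue measure. Up to a reflection in space, reversal exchanges the field collected before $L^x$ starts to increase with the field collected after it stops increasing. So $\ell'$ has the law of $\ell''(-\,\cdot)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:Pi}]
Define $\phi$ by $\Pro(\max_{[0,1]}G>b)=\Pro(G(0)>\phi(b))$. The inequality of \citet{Ehr83} says that $\phi$ is concave. Gaussian concentration gives $b-C\le\phi(b)\le b$ for large $b$. Hence the slopes of $\phi$ tend to $1$, and
\[
\phi\big(\sqrt{2N+2a}\big)^2-\phi\big(\sqrt{2N}\big)^2\longrightarrow2a .
\]
The result follows from $\Pro(G(0)>b)\sim\e^{-b^2/2}/(b\sqrt{2\pi})$.
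\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:two}]
Write $z=y-x$, $d=d(z)$ and $\sigma=\sigma(z)$.

(i) The bound is trivial if $a\le vd^2$. Otherwise it suffices to bound the probability by $\exp(-(a-vd^2)^2/(4vd^2))$.

Given $\ell(x)=w$, the variable $\ell(y)$ stochastically dominates $\Lambda_v(z)$. By \eqref{eq:mgf}, for $s\ge0$,
\[
\Pro(\Lambda_v(z)\le v-a)\le\exp\big(-sa+vd^2s(s+1)\big).
\]
Take $s=(a-vd^2)/(2vd^2)$.

Given $\chi(x)=w$, the variable $G(y)$ stochastically dominates $\rho(z)\sqrt{2v}+\eta(z)$. The event $\chi(y)\le v-a$ implies $G(y)\le\sqrt{2v}-a/\sqrt{2v}$. So its probability is at most $\Pro\big(\eta(z)\le-(a-vd^2)/\sqrt{2v}\big)$, which obeys the same bound.

(ii) For $\chi$ the domain is bounded, and
\[
\Pro\big(G(x)+G(y)>2\sqrt{2v}\big)\le\exp\big(-v/(1-d^2/4)\big)\le\e^{-v-vd^2/4}.
\]
For $\ell$, we may assume that $T_x<T_y$, at the cost of a factor $2$. Apply the Markov property at $T_x$, and again when $\lambda L^x$ reaches $v$. The probability is then at most $h(x)\e^{-v}\Pro(Q>v)$, where $Q=\Lambda_v(z)+\ell(z)$ with independent summands. We have $\E\e^{\ell(z)/2}=1+h(z)$. By \eqref{eq:mgf}, $\E\e^{\Lambda_v(z)/2}=\e^A$ with
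\[
A=\frac{v(1-\sigma^2)}{2-\sigma^2}\le\min\Big\{vh(z),\ \frac v2-\frac{vd^2}8\Big\}.
\]
Therefore
\[
\Pro(Q>v)\le\frac{\E\e^{Q/2}-1}{\e^{v/2}-1}\le\frac{(h(z)+A)\,\e^A}{\e^{v/2}-1}\le Cv\,h(z)\,\e^{-vd^2/8}.
\]
Integrate over $x$ and $z$, using $\int h=\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:smooth}]
Add to $B$ a point $\partial$, with $k(\partial)=0$, to account for the constant terms in the two denominators of $F_a$. Then
\[
\varphi(s)=\frac{m_1(s)}{m_2(s)\,m_3(s)},\qquad m_i(s)=\int\e^{s\theta_ik}\der\mu_i,\qquad(\theta_1,\theta_2,\theta_3)=(\theta,\theta,1),
\]
where the $\mu_i$ are probability measures on $B\cup\{\partial\}$ that do not depend on $k$. They are obtained by normalizing $A_a(z)$, $1+A_a(z)$ and $\int_B\e^z+\e^{N-D/2}$. Differentiating at $0$ proves the last assertion.

Let $Q=\max_i\int\e^{|k|/(1000b)}\der\mu_i\ge1$. By Jensen's inequality, $\E Q^{1000}\le30$. For $s\in[0,1]$ and $0\le j\le3$,
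\[
|m_i^{(j)}(s)|\le\int(\theta|k|)^j\e^{\theta|k|}\der\mu_i\le C(\theta b)^jQ,\qquad\frac1{m_i(s)}\le\int\e^{\theta|k|}\der\mu_i\le Q .
\]
By the product rule, $|\varphi^{(j)}(s)|\le C(\theta b)^jQ^9$ for $j\le3$. Since $\|Q^9\|_{100}\le C$, the lemma follows.
\end{proof}

\end{document}
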